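# Second-order equations with the Einstein–Weyl property: proof of the rigidity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski and Tod reduced the three-dimensional Einstein–Weyl equations to one second-order equation, of Monge–Ampère type, for one function. We determine, near generic points, all analytic second-order equations that are not of Monge–Ampère type and whose characteristic conformal structure is Einstein–Weyl. Each is contact equivalent to an equation involving only the Hessian. This proves the rigidity conjecture of Berjawi, Ferapontov, Kruglikov and Novikov. Over $\mathbb C$, up to contact transformations and analytic continuation, there are exactly 22 such equations.

## 1. Introduction

Consider an equation in three independent variables,
$$\mathcal E:\quad F(x^i,u,u_i,u_{ij})=0,$$
with nondegenerate symbol $g^{ij}$. The symbol defines a conformal structure on each solution. The equation has the **Einstein–Weyl (EW) property** if there is a Weyl connection $D$, depending on a finite jet of $u$, that makes this structure Einstein–Weyl on every solution. All data are holomorphic or real analytic, and all statements are local.

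The equation of Dunajski and Tod [DT] for quotients of hyper-Kähler metrics has this property. Calderbank and Kruglikov [CK] proved that the property, when it holds nontrivially, is equivalent to integrability by a nondegenerate dispersionless Lax pair. Finding all such equations is therefore the classification problem for dispersionless integrable second-order equations in three dimensions.

**Previous results.** The problem is understood for *Hirota equations* $F(u_{ij})=0$.

- For these, the EW property is equivalent to hydrodynamic integrability (Ferapontov–Kruglikov [FK]).
- The integrable ones form a 21-parameter family (Ferapontov–Hadjikos–Khusnutdinova [FHK]).
- The hyperbolic integrable ones are classified by the root type of a binary octic (Smith [S]).
- The generic one is the genus three hyperelliptic divisor (Cléry–Ferapontov [CF]).

For general equations, Berjawi, Ferapontov, Kruglikov and Novikov [BFKN] showed that freezing $x^i,u,u_i$ gives an integrable Hirota equation. Their **rigidity conjecture** states that every non-Monge–Ampère equation with the EW property is contact equivalent to a Hirota equation. They verified it for equations $u_{xy}=\Phi(x^i,u,u_i,u_{tt})$ and for one family of deformations of a Chazy-type equation. I know of no more general result.

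**New results.** For a null covector $\xi$, let
$$f(\xi)=-\frac{d^2}{d\tau^2}\Big|_{\tau=0}F(x^i,u,u_i,u_{ij}+\tau\xi_i\xi_j).$$
On the null conic this is a binary octic, and it is contact invariant up to scale. It vanishes identically exactly for Monge–Ampère equations (Ruggeri, Boillat; see [GMM]).

Call $e\in\mathcal E$ **regular** if $f\ne0$ at $e$ and the number of distinct complex roots of $f$ is constant near $e$. On a connected non-Monge–Ampère equation, the regular points form a dense open set.

**Theorem A.** *Let $\mathcal E$ have the EW property. Near any regular point $e$, it is contact equivalent to the Hirota equation obtained by freezing $x^i,u,u_i$ at $e$. This holds over $\mathbb C$, and over $\mathbb R$ in either signature.*

**Theorem B.** *Let $\mathcal E$ have the EW property. On any solution where $f\not\equiv0$, the octic, suitably scaled, descends to a holomorphic section of $\kappa^{-2}$. Here $\kappa$ is the canonical bundle of the minitwistor space.*

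**Corollary C.** *Over $\mathbb C$, contact classes of germs of equations with the EW property at regular points correspond bijectively to nonzero binary octics modulo $SL_2$ and scale. Up to contact transformations and analytic continuation, there are exactly 22 non-Monge–Ampère equations with the EW property, one for each partition of 8.*

The partition $(8)$ gives the dKP equation $u_{xt}-u_{yy}=\frac12u_{xx}^2$. The partition $(4,4)$ gives the Boyer–Finley equation, and $(1^8)$ gives the equation of [CF]. Theorem B unifies the known sections of $\kappa^{-1/4}$ for dKP [DMT] and of $\kappa^{-1/2}$ for Boyer–Finley [L].

Monge–Ampère equations are not classified here, and the Dunajski–Tod equation shows that they must be excluded from Theorem A. It produces non-flat conformal structures, whereas integrable Hirota equations of Monge–Ampère type are linearisable [FHK].

**Method.** We remove the dependence on $x^i,u,u_i$ order by order. A cohomological argument on the twistor line puts the leading perturbation in a reduced form (§5). Every non-Monge–Ampère equation degenerates to dKP in the classical long-wave limit, and there we can show by hand that reduced perturbations are trivial (§4). Convergence is proved in §6. Until then we work over $\mathbb C$.

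## 2. Preliminaries

Write $\mathbf x=(x,y,t)$ and
$$\Delta=\partial_x\partial_t-\partial_y^2,\qquad \eta_\lambda=x+\lambda y+\lambda^2t,\qquad \xi_\lambda=dx+\lambda\,dy+\lambda^2dt,$$
$$L=\partial_y-\lambda\partial_x,\qquad P=P_\lambda=\partial_t-2\lambda\partial_y+\lambda^2\partial_x .$$
The vectors $L,P$ span the null plane $\ker\xi_\lambda$. A prime denotes $\partial_\lambda$. On functions of jets, $\Delta,L,P$ act as total derivatives. *Harmonic* means annihilated by $\Delta$.

### 2.1 The Einstein–Weyl condition

Put $V^k=g^{ij}\Gamma^k_{ij}$, where $\Gamma$ denotes the Christoffel symbols of $D$. If $Dg_{ij}=\nu\,g_{ij}$, then $V$ differs from its Levi-Civita value by $\frac12\nu^\sharp$. So $V$ determines $D$. The usual coordinate formula for the Ricci tensor puts the EW condition in the form
$$g^{ab}\partial_a\partial_bg^{ij}+2g^{a(i}\partial_aV^{j)}+Q^{ij}\equiv0\pmod{g^{ij}}. \tag{1}$$
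Here $Q$ is a quadratic form in $(\partial g,V)$ with coefficients depending on $g$. By the Cauchy–Kovalevskaya theorem, (1) is an identity on the prolonged equation.

**Lemma 1.** *$V$ depends only on the 2-jet of $u$.*

*Proof.* Suppose $V$ has order at most $m$, where $m\ge3$. Vary the $(m+1)$-jet by $\xi^{m+1}$ with $\xi$ null. The first and third terms of (1) do not change. Hence $\xi^\sharp\odot dV(\xi^m)$ is a multiple of $g$. It has rank at most two, so $dV(\xi^m)=0$. The tensors $\xi^m$ span the admissible variations of the $m$-th derivatives, so $V$ has order at most $m-1$. ∎

Let $\mathcal F$ be the bundle of null planes over a solution. The horizontal lifts of these planes form the *Lax distribution* $\mathcal D$ on $\mathcal F$. Its Frobenius obstruction is a nonvanishing multiple of (1) contracted with $\xi_i\xi_j$. Its leaf space is the minitwistor space [C, H].

We need explicit formulas for symbols of Manakov–Santini form (compare [DFK]):
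$$g=\partial_x\partial_t-\partial_y^2-a\,\partial_x^2-b\,\partial_x\partial_y .$$
Put $h=a+b\lambda$, $\xi=dx+\lambda dy+(\lambda^2+h)dt$ and $w=-\xi(V)$. Then $\mathcal D$ is spanned by
$$X_1=L+m\,\partial_\lambda,\qquad X_2=\partial_t-(\lambda^2+h)\partial_x+\big((2\lambda+b)m+Lh\big)\partial_\lambda,\qquad m=h_x+w. \tag{2}$$

To check this, note that parallel transport gives $m=\xi(\Gamma(L,L))$. Write $g=-L^2+\partial_x\cdot Z$, where $Z=2\xi^\sharp=\partial_t-(2\lambda+b)\partial_y+(\lambda^2-a)\partial_x$. Since $Z$ is null, $\xi(D_{\partial_x}Z)=0$. Thus $\xi(V)=-m-\xi(\partial_xZ)=-m+h_x$. The last coefficient of $X_2$ is fixed by the absence of torsion, which makes $[X_1,X_2]$ vertical.

Using $L^2=\partial_xP-\Delta$, we find $[X_2,X_1]=E\,\partial_\lambda$, where
$$E=\Delta h+Pw-a\,m_x-b\,m_y+(Lh)\,m'+(h_x-2Lb-2m)\,m. \tag{3}$$

### 2.2 Weight and degree

Fix $e\in\mathcal E$. After an affine change of $\mathbf x$ and subtraction of a quadratic polynomial from $u$, the point $e$ is the origin and the equation is
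$$\Delta u=R(\mathbf x,u,p,U),\qquad R(0,0,0,U)=O(|U|^2).$$
Here $p=(u_i)$, and $U$ is the trace-free part of the Hessian. As coordinates on the prolonged equation we use $\mathbf x$ and the trace-free parts of the derivatives of $u$.

We use two gradings.

- **Weight:** $\mathbf x,u,p,U$ have weights $1,2,1,0$.
- **Degree:** the total degree in $u$ and its derivatives. The degree $n$ part of $G$ is written $G^{(n)}$. We say that $G$ *starts in degree* $\ge n$ if its lower parts vanish.

Expand $R=\sum_{k\ge0}R_k$ and $V=\sum_{k\ge1}V_k$, where $R_k$ has weight $k$ and $V_k$ has weight $k-1$. The dilation $(\mathbf x,u)\mapsto(s\mathbf x,s^2u)$ replaces $(R_k,V_k)$ by $s^k(R_k,V_k)$. Letting $s\to0$ shows that the frozen equation $\Delta u=R_0(U)$ has the EW property with $V=0$.

Put
$$\Pi(\lambda,\mu)=d^2R_0|_0(\xi_\lambda^2,\xi_\mu^2),\qquad f(\lambda)=\Pi(\lambda,\lambda).$$

### 2.3 Deformations

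A **deformation of weight $k\ge0$** of the frozen equation is a pair $(G,W)$ of functions of $(\mathbf x,u,p,U)$, of weights $k$ and $k-1$, such that
$$\Delta u=R_0+\varepsilon G,\qquad V=\varepsilon W$$
satisfies (1) modulo $\varepsilon^2$. This is a linear condition on $(G,W)$.

Suppose $G$ starts in degree $\ge n$ and $W$ starts in degree $\ge n-1$, where $n\ge2$. Take the degree $n-1$ part of the $\varepsilon$-term of (1) and contract it with $\xi_\lambda^2$. This gives, for all harmonic $u$,
$$\Delta H=P\,\xi_\lambda(W^{(n-1)}),\qquad H:=d_UG^{(n)}(\xi_\lambda^2). \tag{4}$$
All other terms have degree at least $n$, because $R_0=O(|U|^2)$.

Let $\ell$ be the linearisation of the frozen equation. Let $K(\mathbf x,u,p)$ be a polynomial of weight $k+2$. The contact flow generated by $K$ produces a deformation with $G=\ell K$, since the EW property is contact invariant. Third derivatives cancel in $\ell K$ on the equation. If $K$ has degree $n$, the lowest part of $\ell K$ is $\Delta K$, computed on harmonic jets.

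**Lemma 2.** *Let $K$ have degree $n\ge2$. If $\Delta K$ is independent of $U$, then $K$ is independent of $p$. If $\Delta K=0$, then $K=0$.*

*Proof.* The part of $\Delta K$ quadratic in $U$ is $K_{p_ip_j}(U^2)_{ij}$. Squares of trace-free symmetric matrices span all symmetric matrices. So $K=Y^i(\mathbf x,u)p_i+K_0(\mathbf x,u)$.

The part linear in $U$ vanishes only if the symmetrised total derivative of $Y$ is pure trace. The term $p\odot Y_u$ in this derivative forces $Y_u=0$. Since $Y$ has degree $n-1\ge1$, we get $Y=0$.

Finally, $\Delta K_0$ contains the term $(K_0)_{uu}|p|^2$, which proves the second claim. ∎

In particular, $\ell$ is injective on polynomials $K$ starting in degree $\ge2$.

## 3. Proof of Theorem B

On a solution, the linearisation of $F$ is an operator $g^{ij}\partial_i\partial_j+\beta^i\partial_i+c$. Invariantly, it acts on the contact line bundle $\mathcal N$. There is a unique connection $\nabla=d+\alpha$ on $\mathcal N$ for which this operator equals $g^{ij}\nabla_i\nabla_j$, coupled to $D$, plus a term of order zero. It is given by
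$$2g^{ij}\alpha_j=\beta^i+V^i. \tag{5}$$

The pullback of $\kappa^{-1}$ to $\mathcal F$ is
$$\Lambda^2(T\mathcal F/\mathcal D)=\langle\xi\rangle^{-2}\otimes(\xi^\perp/\langle\xi\rangle).$$
The symbol identifies the square of the last factor with the line bundle in which $g$ takes values. The octic is a derivative of $g(\xi,\xi)$ in a direction belonging to $\langle\xi\rangle^2\otimes\mathcal N$. It is therefore a section of $\kappa^{-2}\otimes\mathcal N^{-1}$.

We claim that this section is parallel along $\mathcal D$, for the Bott connection coupled to $\nabla$.

Fix a point of the solution. By a point transformation, make the solution $u=0$ and the point the origin, with $\Gamma(0)=0$ and $\alpha(0)=0$. Write the equation as in §2.2. The symbol differs from that of $\Delta$ by a trace-free tensor, so $\Gamma(0)=0$ gives $\partial g(0)=0$. Also $V(0)=\beta(0)=0$.

Hence $(G,W)=(R_1,V_1)$ is a deformation to which (4) applies with $n=2$. Moreover, the covariant derivatives along $\mathcal D$ at the origin are simply $L$ and $P$.

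Put $\Pi_1(\mathbf x;\lambda,\mu)=d_U^2G^{(2)}(\xi_\lambda^2,\xi_\mu^2)$. The part of the octic linear in $\mathbf x$ is $f_1(\mu)=\Pi_1(\mathbf x;\mu,\mu)$. Substitute $u=e^{\tau\eta_\mu}$ in (4) and compare coefficients of $\tau^3$. Since $P_\lambda\eta_\mu=(\lambda-\mu)^2$ and $W$ has order at most two,
$$P_\mu\Pi_1(\mathbf x;\lambda,\mu)\equiv0\pmod{(\lambda-\mu)^2}.$$

Because $\Pi_1$ is symmetric in $\lambda,\mu$, this says $P_\mu f_1(\mu)=0$ and $P_\mu f_1'(\mu)=0$. Differentiate the first identity in $\mu$ and use $P'=-2L$. This gives $Lf_1=0$, and the claim follows.

A nonzero parallel section forces the curvature of $\nabla$ to vanish on a dense set of null planes. Their bivectors span $\Lambda^2T$, so $\nabla$ is flat. If $\sigma$ is a nonzero parallel section of $\mathcal N$, then $\varphi=\sigma f$ descends to a section of $\kappa^{-2}$. ∎

## 4. Reduced deformations are trivial

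Call a deformation **reduced** if
$$G^{(0)}=0,\qquad G^{(1)}=c(\mathbf x)\,u,\qquad d_U^2G^{(2)}(\xi_\lambda^2,\xi_\lambda^2)=0 .$$
Call it **trivial** if $G=\ell K$ with $K$ starting in degree $\ge2$. Trivial deformations are reduced.

**Proposition 3.** *If $f\neq0$, then $G$ determines $W$, and every reduced deformation is trivial.*

### 4.1 Reduction to dKP

We introduce a third grading, the **grade**. Give $u$ grade $0$, the derivatives $\partial_x,\partial_y,\partial_t$ grades $1,2,3$, and $x,y,t$ grades $-1,-2,-3$. Then $\Delta$ has grade $4$. The components of $U$ have grades $2,\dots,6$, the first two being $u_{xx}$ and $u_{xy}$. A monomial $M$ in $W^i$ is assigned the grade of $Mu_i$. At fixed weight, grades are bounded below and each graded part is a polynomial.

Rotate $\mathbf x$ and rescale $u$ so that $f(0)=1$. Then
$$R_0=\tfrac12u_{xx}^2+(\text{terms of grade}\ge5).$$
Equation (1) is covariant under the scaling that defines the grade. So the lowest-grade part of a deformation of $R_0$ is a deformation of dKP, and it is reduced if the original is.

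Assume Proposition 3 for dKP. If $G=0$, the lowest-grade part of $W$ must vanish, so $W=0$.

If $G\ne0$ is reduced, then for the same reason $W$ has no terms of lower grade than $G$. So the lowest-grade part of $G$ is $\ell_{\rm dKP}K$, with $K$ homogeneous in grade. Subtracting $\ell K$ raises the lowest grade. Polynomials $K$ of weight $k+2$ have only finitely many grades, so this process ends with $G=0$.

For the rest of §4, the frozen equation is therefore $\Delta u=\frac12v^2$, where $v=u_{xx}$.

### 4.2 The Weyl connection

**Lemma 4.** *If $G$ starts in degree $\ge n\ge3$, then $W$ starts in degree $\ge n-1$. If $G$ is independent of $\mathbf x$ and starts in degree $\ge2$, then $W$ starts in degree $\ge2$.*

*Proof.* In both cases $G$ contributes nothing to the $\varepsilon$-term of (1) in degrees $\le1$. In the second case this is because its degree one contribution $\Delta H$ vanishes on harmonic functions.

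By (3), the contribution of $w=-\xi(W)$ is
$$Pw-v\,w_x+(Lv)\,w'-3v_x\,w .$$
Take its degree one part, substitute $u=e^{\tau\eta_\mu}$, and set $\lambda=\mu$. The coefficient of $\tau^3u$ is $-3w^{(0)}(\mathbf x,\mu)$. Hence $W^{(0)}=0$.

If $W$ had lowest degree $j\geq1$ below the stated bound, (4) would give $P\,\xi_\lambda(W^{(j)})=0$. Polarise this identity on $j$ harmonic exponentials with total covector $\zeta\ne0$. On a polynomial times $e^{\zeta\cdot\mathbf x}$, the operator $P$ multiplies the top-degree part by $\zeta_t-2\lambda\zeta_y+\lambda^2\zeta_x\neq0$, so it is injective. Exponentials span the harmonic jets, and so $W^{(j)}=0$. ∎

In particular, $G=0$ implies $W=0$.

### 4.3 A minimal counterexample

Suppose there is a nontrivial reduced $G$. Take one of minimal weight $k$.

The partial derivatives $\partial G/\partial x^i$ are reduced deformations of lower weight, so they equal $\ell K_i$. The operator $\ell$ is injective and commutes with these derivatives. Hence $K_i=\partial K/\partial x^i$ for some $K$. Subtracting $\ell K$, we may assume that $G$ is independent of $\mathbf x$. Then so is $W$.

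The graded parts of $G$ are again reduced deformations. So we may take $G$ homogeneous, of the smallest grade $\gamma$ that occurs among such counterexamples.

Each of $u,p_i,U_{ij}$ has weight plus grade at least $2$. Thus a monomial of degree $n$ in $G$, or of degree $n-1$ in $W$, satisfies
$$2n\le k+\gamma. \tag{6}$$

Finally, subtract $\mathbf x$-independent trivial deformations of grade $\gamma$ so that the lowest degree $n$ of $G$ is as large as possible. If $n\geq 2$, then $G^{(n)}$ is not of the form $\Delta K$.

### 4.4 The case $n\ge3$

By Lemma 4, equation (4) holds. Polarise it on $n-1$ exponentials with null covectors $(\alpha_r^2,\alpha_r\beta_r,\beta_r^2)$. This is the standard symbolic representation. It identifies $\mathbf x$-independent differential polynomials of degree $n-1$ on harmonic jets with polynomials that are symmetric in the pairs $(\alpha_r,\beta_r)$ and even in each pair. A derivative of order $j$ corresponds to degree $2j$ in a pair.

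The operators $P$ and $\Delta$ become multiplication by
$$\hat P=\sum_r(\beta_r-\lambda\alpha_r)^2,\qquad \hat\Delta=\sum\alpha_r^2\sum\beta_r^2-\Big(\sum\alpha_r\beta_r\Big)^2 .$$
Since $n-1\ge2$, we have $\hat\Delta\ne0$. The coefficients of $\hat P$ in $\lambda$ have no common factor, so $\hat P$ and $\hat\Delta$ are coprime. By (4), $\hat P$ divides $\hat H$.

The quotient is symmetric and even. It has degree at most two in $\lambda$ and at most two in each pair. Therefore
$$H=P\,\xi_\lambda(Y)$$
for a vector $Y(u,p)$.

Differentiating $H$ with respect to $U$ in the direction $\xi_\mu^2$ gives
$$(\lambda-\mu)^2\,\frac{\partial Y^i}{\partial p_j}(\xi_\lambda)_i(\xi_\mu)_j .$$
This is a second derivative of $G^{(n)}$, so it is symmetric in $\lambda,\mu$. Hence $Y^i=\partial K/\partial p_i$ for some $K(u,p)$ of degree $n$. Direct differentiation gives $d_U(\Delta K)(\xi_\lambda^2)=P\,\xi_\lambda(Y)$. After subtracting $\ell K$, the term $G^{(n)}$ is independent of $U$. Its weight and degree then force
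$$G^{(n)}=u^jq(p),$$
with $q$ homogeneous.

The symmetries $u\mapsto u+c+c_ix^i$ of dKP show that $\partial_uG$ and $(\partial_{p_i}+x^i\partial_u)G$ are deformations of lower weight. They start in degree $\ge n-1\ge2$, and their degree $n-1$ parts are independent of $U$. So they are reduced, and hence trivial.

By Lemma 2, a degree $n-1$ leading part of a trivial deformation that is independent of $\mathbf x$ and $U$ is a multiple of $\Delta(u^{n-1})$, that is, of $u^{n-3}|p|^2$. There are two cases.

- If $j\ge1$, apply this to $\partial_uG$. Then $G^{(n)}$ is a multiple of $u^{n-2}|p|^2$, and hence of $\Delta(u^n)$.
- If $j=0$, then $\partial q/\partial p_i=c_iu^{n-3}|p|^2$. For $n>3$ this forces $c_i=0$, because $q$ is independent of $u$. For $n=3$, equality of mixed partials forces $c_i=0$. So $q=0$.

Both cases contradict the choice of $G$.

### 4.5 The case $n\le2$

If $n=1$, then $G^{(1)}=cu$ and $(k,\gamma)=(2,0)$. By (6) and the grade, $G=cu$ and $W=0$.

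Let $n=2$. The linear maps
$$(\partial_x,\partial_y,\partial_t)\mapsto(\partial_x,\ \partial_y+c\,\partial_x,\ \partial_t+2c\,\partial_y+c^2\partial_x)$$
preserve dKP. Their generator $\mathfrak e\in\mathfrak{so}_3\cong\mathfrak{sl}_2$ lowers the grade. By minimality of $\gamma$, the deformation $\mathfrak eG$ is trivial. So $G^{(2)}$ is a highest vector modulo the image of $\Delta$.

Let $S^m$ be the space of binary forms of degree $m$. The quadratic terms decompose as follows.

| Terms | Module | Image of $\Delta$ | Remaining highest vectors |
|---|---|---|---|
| $UU$ | $S^8+S^4+S^0$ | $\Delta(pp)=S^4+S^0$ | $u_{xx}^2$ |
| $pU$ | $S^6+S^4+S^2$ | $\Delta(up)=S^2$ | $u_xu_{xx},\ \ u_yu_{xx}-u_xu_{xy}$ |
| $uU,\ pp$ | $S^4+S^4+S^0$ | $\Delta(u^2)=S^0$ | $Auu_{xx}+Bu_x^2$ |
| $up$ | $S^2$ | $0$ | $uu_x$ |
| $u^2$ | $S^0$ | $0$ | $u^2$ |

The term $u_{xx}^2$ is excluded because $G$ is reduced. The other entries have $(k,\gamma)=(1,3),(1,4),(2,2),(3,1),(4,0)$. These pairs are distinct and satisfy $k+\gamma\le5$. So, by (6) and Lemma 4, after subtracting a trivial deformation and rescaling, $G$ equals one of these entries and $W=0$.

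In every remaining case (3) applies, with
$$w=0,\qquad h=v+\varepsilon\chi,\qquad \chi=a_1+\lambda b_1,\qquad a_1=\frac{\partial G}{\partial u_{xx}},\qquad b_1=\frac{\partial G}{\partial u_{xy}} .$$
Let subscripts now denote total derivatives. The deformed equation gives $\Delta v-(vv_x)_x=\varepsilon G_{xx}$. So the $\varepsilon$-coefficient of (3) is
$$E_1=G_{xx}+\Delta\chi-v\chi_{xx}-a_1v_{xx}-b_1v_{xy}+(Lv)(b_1)_x-2(\chi_x+Lb_1)v_x .$$
Evaluating with $\Delta u=\frac12v^2$ gives:

| $G$ | $\chi$ | $E_1$ |
|---|---|---|
| $u,\ u^2,\ uu_x$ | $0$ | $G_{xx}$ |
| $Auu_{xx}+Bu_x^2$ | $Au$ | $(\frac12A+2B)v^2+2Bu_xv_x$ |
| $u_xu_{xx}$ | $u_x$ | $vv_x$ |
| $u_yu_{xx}-u_xu_{xy}$ | $u_y-\lambda u_x$ | $\lambda vv_x+(\text{terms without }\lambda)$ |

In each row $E_1\ne0$ unless $G=0$. This contradiction proves Proposition 3. ∎

## 5. Making the leading term reduced

Suppose that $e$ is regular and that
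$$R=R_0+R_k+(\text{higher weight}),\qquad k\ge1.$$
Then $V_j=0$ for $j<k$. Otherwise the first nonzero $V_j$ would give a deformation $(0,V_j)$, contrary to Proposition 3. So $(G,W)=(R_k,V_k)$ is a deformation.

**Proposition 5.** *There is a polynomial $K$ of weight $k+2$ such that $G-\ell K$ is reduced.*

*Proof.* We find a solution whose twistor data are flat to order $k$, and adapt the coordinates to it.

**Step 1: first-order twistor data.** Let $\psi(\mathbf x)$ be a homogeneous polynomial of degree $k+2$ with $\Delta\psi=G^{(0)}$. Take the solution through $e$ with the same Cauchy data as $\psi$ on $y=0$. It satisfies $u=\psi+O(|\mathbf x|^{k+3})$.

On this solution take the section $\varphi=\sigma f$ of Theorem B, with $\sigma(0)=1$. Dilate by $s$, work modulo $s^{k+1}$, and put $\varepsilon=s^k$. Identify $\mathcal F$ with $\mathbb C^3\times\mathbb P^1$ by a conformal frame equal to the standard one modulo $\varepsilon$. Then $(\mathcal D,\varphi)$ is a first-order deformation of the flat data
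$$\mathcal D_0=\langle L,P\rangle,\qquad \varphi_0=f(\lambda)(\partial_\lambda\wedge\partial_\eta)^2 .$$
Here $(\lambda,\eta=\eta_\lambda)$ are coordinates on the flat minitwistor space.

This deformation is polynomial in $\mathbf x$, homogeneous of degree $k$ under dilations, and affine in $\psi$. Adding a harmonic $\psi_1$ to $\psi$ changes $g$ by $-\varepsilon\,d^2R_0|_0(\partial^2\psi_1,\cdot)$. It changes the octic by a constant-coefficient linear function of $\partial^2\psi_1$. It does not change $V$ or $\nabla$.

**Step 2: local straightenings.** A *straightening* over an open set $O\subset\mathbb P^1$ is a section $\zeta$ of $T\mathcal F/\mathcal D_0$ over $\mathbb C^3\times O$, homogeneous of degree $k$, such that $\mathrm{id}+\varepsilon\zeta$ carries $(\mathcal D,\varphi)$ to $(\mathcal D_0,\varphi_0)$. This is well defined because vector fields tangent to $\mathcal D_0$ preserve the flat data.

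Straightenings exist locally on $\mathbb P^1$. First straighten $\mathcal D$ by the Frobenius theorem. By Theorem B and homogeneity, the remaining variation of $\varphi$ has coefficient $c(\lambda)\eta^k$.

Since $e$ is regular, the roots of the octic move analytically and keep their multiplicities. So its variation vanishes to order at least $m-1$ at a root of multiplicity $m$. The same is true of a variation of $\varphi_0$ caused by a change of coordinates. It is therefore true of $c$.

The remaining freedom consists of the twistor vector fields
$$A(\lambda)\eta^k\partial_\lambda+B(\lambda)\eta^{k+1}\partial_\eta .$$
Up to sign, such a field changes $c$ by
$$Af'-2f\big(A'+(k+1)B\big). \tag{7}$$
Locally, $c$ lies in the ideal $(f,f')$. We can thus choose $A$, and then $B$, to cancel $c$.

**Step 3: the obstruction class.** Two straightenings differ by a field for which (7) vanishes. For such a field,
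$$(k+1)B=\frac{Af'}{2f}-A'.$$
Thus $A$ determines $B$, and the only constraint on $A$ is that it vanish at the $r$ distinct roots of $f$. The coefficient $A$ transforms as a section of $\mathcal O(2-2k)$. So these fields form a sheaf
$$\mathcal A\cong\mathcal O(2-2k-r).$$
The local straightenings define a class $o(\psi)\in H^1(\mathbb P^1,\mathcal A)$, which is affine in $\psi$.

**Step 4: the linear part of $o$ is onto.** We evaluate it on the harmonic polynomials $\eta_\mu^{k+2}$ with $f(\mu)\ne0$. Rotate so that $\mu=0$, and normalise so that $\partial_x^2\psi_1=x^k$.

The symbol changes by $-\varepsilon\,\Pi(\lambda,0)x^k$ on $\xi_\lambda$. By the symmetry of $\Pi$,
$$\Pi(\lambda,0)=f(0)+\tfrac12f'(0)\lambda+\lambda^2q(\lambda),\qquad \deg q\le2.$$
Remove the last term by a change of coordinates along a vector field $Y(x)$ with $P\,\xi_\lambda(Y)=\lambda^2q\,x^k$. Since $Y$ is harmonic, $V$ remains zero. All the data remain independent of $y$ and $t$.

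Now (2) applies with $w=0$ and with $\varepsilon h$ in place of $h$, where
$$h=\big(f(0)+\tfrac12f'(0)\lambda\big)x^k .$$
The Lax fields are
$$\partial_y-\lambda\partial_x+\varepsilon h_x\partial_\lambda,\qquad \partial_t-(\lambda^2+\varepsilon h)\partial_x+\varepsilon\lambda h_x\partial_\lambda .$$
They annihilate the functions
$$\Lambda=\lambda+\varepsilon\frac h\lambda,\qquad x+\frac{\varepsilon}{\lambda^2}\int_0^xh\,dx+\Lambda y+\Lambda^2t. \tag{8}$$
Hence $\mathcal D$ is straightened by
$$\zeta_\infty=\frac h\lambda\,\partial_\lambda+\frac1{\lambda^2}\Big(\int_0^xh\,dx\Big)\partial_x .$$
This field is regular on $\mathbb P^1\setminus\{0\}$, including $\lambda=\infty$.

It also straightens $\varphi$. Indeed, the remaining variation $c(\lambda)\eta^k$ is invariant under translation in $y$, and $k\ge1$, so $c=0$.

Let $\zeta_0$ be a straightening near $\lambda=0$, and compare $\partial_\lambda$-components on $y=t=0$. The coefficient $A$ of $\zeta_\infty-\zeta_0$ has a simple pole at $0$ with residue $f(0)\ne0$.

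Under Serre duality, the class of $\eta_\mu^{k+2}$ is therefore a nonzero multiple of evaluation at $\mu$ on $H^0(\mathbb P^1,\mathcal A^*\otimes\Omega^1)$. A section that vanishes at all non-roots of $f$ is zero. So these classes span $H^1(\mathbb P^1,\mathcal A)$.

**Step 5: conclusion.** By Step 4 we can choose $\psi$ with $o(\psi)=0$. There is then a global straightening $\zeta$.

Along each twistor line,
$$T\mathcal F/\mathcal D_0=\mathcal O(2)\oplus T\mathbb P^1,\qquad H^0(\mathcal O(2))=\mathbb C^3 .$$
So $\zeta$ is represented by a vector field $Y(\mathbf x)$ of degree $k+1$, plus a fibrewise Möbius field. The Lax distribution determines both the conformal structure and the Weyl connection. Hence $\mathbf x\mapsto\mathbf x+\varepsilon Y$ carries $([g],D,\varphi)$ to the flat data.

Write $\sigma=1+\varepsilon\sigma_k$, and apply the point transformation
$$\tilde{\mathbf x}=\mathbf x+Y,\qquad \tilde u=\frac{u-\psi}{1+\sigma_k}.$$
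It preserves the terms of $R$ of weight below $k$, and it changes $G$ by some $\ell K$.

In the new variables, to order $\varepsilon$, the solution is $\tilde u=0$. On it the symbol is that of $\Delta$, we have $V=0$ and $\nabla=d$, and the octic is constant. By (5), also $\beta=0$. These statements say exactly that the new $G$ is reduced. ∎

## 6. Proof of Theorem A

**Formal equivalence.** By Propositions 5 and 3, the first nonzero $R_k$ with $k\ge1$ equals $\ell K$ for some $K$ of weight $k+2$. This statement is invariant under linear changes of variables. For a real equation we may therefore use real coordinates and take the real part of $K$.

The time-one contact flow of $K$, with the appropriate sign, fixes $e$ and removes $R_k$ without changing lower weights. Iterating gives a formal contact transformation $\hat\Phi$ that takes $(\mathcal E,V)$ to the frozen equation with $V=0$. The same holds at every point of $\mathcal E$ near $e$.

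**An analytic symmetry.** Let $\theta_0=du-p_idx^i$. By (5), the trivialisation of $\mathcal N$ given by $\theta_0$ is parallel for the frozen equation. So $\theta=\hat\Phi^*\theta_0$ is a formal parallel trivialisation for $\mathcal E$. Writing $\theta=e^{-\rho}\theta_0$, this means
$$\rho_{x^i}+p_i\rho_u+u_{ij}\rho_{p_j}=-\alpha_i\quad\text{on }\mathcal E. \tag{9}$$
The $\alpha_i$ are analytic functions on $\mathcal E$, by (5) and Lemma 1.

Differentiate (9) with respect to $U$ at $U=0$, in the direction of an invertible trace-free matrix. This shows that the series $\rho_{p_j}$ converge. By (9), so do the series $(\partial_{x^i}+p_i\partial_u)\rho$. Taking a commutator, so does $\rho_u$. Hence $\theta$ is analytic. The same argument shows that, at each nearby point, (9) determines a formal solution up to a constant.

The Reeb field of $\theta$ corresponds under $\hat\Phi$ to $\partial_u$. It is therefore formally a symmetry of $\mathcal E$. Being analytic, it is a symmetry.

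Take the quotient by this field. Then $\mathcal E$ becomes a field of hypersurfaces $X_z$ in the Lagrangian Grassmannians of a symplectic six-manifold. The formal equivalences at nearby points preserve the parallel contact form up to a constant. So at each $z$ they give formal symplectic coordinates in which this field of hypersurfaces is constant.

**Analytic equivalence.** We use two standard theorems.

1. If a system of analytic equations has a formal solution, it has an analytic solution with the same constant term (Artin [A]).
2. Let $S$ be a linear Lie group. An analytic $S$-structure that is formally isomorphic to the flat one at every point is locally flat. This is the classical consequence of the Cartan–Kähler theorem; see [G, SS, M].

Fix a symplectic frame, and consider the condition $\mathsf A(z)X_0=X_z$ on a matrix $\mathsf A(z)\in Sp(6)$. Expanding in local coordinates on $X_0$ gives analytic equations in $(z,\mathsf A)$. By Noetherianity, finitely many of them suffice. The formal coordinates at the origin give a formal solution with $\mathsf A(0)=I$. By Artin's theorem there is an analytic solution.

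Let $S\subset Sp(6)$ be the connected subgroup whose Lie algebra consists of the elements tangent to $X_0$. The frame $\mathsf A$ defines an analytic $S$-structure.

At any nearby point, normalise the formal coordinate frame to agree with $\mathsf A$ at that point. The two frames then differ by a formal matrix $\mathsf C$ that preserves $X_0$ and has constant term $I$. So $\mathsf C^{-1}d\mathsf C$ takes values in the Lie algebra of $S$. The structure is thus formally flat at every point, and hence locally flat.

Choose flat coordinates whose frame agrees with $\mathsf A$ at the origin. In them the symplectic form is constant and $X_z=X_0$. They lift to contact coordinates in which $\mathcal E$ is the frozen equation. ∎

## 7. Proof of Corollary C

The octic, modulo $SL_2$ and scale, is a contact invariant of the germ.

Conversely, by Theorem A we may assume that the equation is $\Delta u=R_0(U)$. Linear symplectic transformations generated by quadratic functions $K(p)$ remove the components $S^4+S^0$ from the quadratic part of $R_0$. The 2-jet of $R_0$ is then determined by $f$. By [FHK, Theorem 1 and its proof] and [FK], each 2-jet with nondegenerate symbol extends to exactly one germ of a Hirota equation with the EW property.

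It remains to follow the octic as the point moves on such an equation. The construction of $\zeta_\infty$ in §5, Step 4, did not use regularity. Take $k=1$ there. By (8), in the direction $\xi_\mu^2$ with $f(\mu)\ne0$, the derivative of the octic is tangent to its multiplicity stratum. Modulo infinitesimal Möbius transformations, its distinct roots move with the Gibbons–Tsarev type velocities
$$\delta\lambda_i=-\frac{f(\mu)}{\lambda_i-\mu}. \tag{10}$$
Here $\lambda$ is chosen so that $\infty$ is not a root. These directions span the tangent space of the hypersurface.

The equations of [FHK] express the 3-jet analytically in terms of the 2-jet. So along any curve the octic satisfies an analytic ordinary differential equation tangent to all the strata. Its multiplicities are therefore constant. In particular, every nonzero octic occurs at a regular point, which completes the first assertion.

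As $\mu$ varies, the vectors (10) span $\mathbb C^r$. So the root configurations occurring on one equation fill an open subset of their stratum. The stratum of a given partition is connected. Any two germs with the same partition are therefore joined by a finite chain of equations in which consecutive members have contact equivalent open pieces.

Finally, the partition is preserved by contact transformations and by analytic continuation, and 8 has 22 partitions. ∎
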